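\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\id}{\mathrm{id}}
\newcommand{\lec}{\leq_{\mathrm{coeff}}}
\newcommand{\pN}{\mathsf N}
\newcommand{\pS}{\mathsf S}
\newcommand{\pE}{\mathsf E}
\newcommand{\pW}{\mathsf W}

\title[A short proof for $P_{\mathrm{id},w}(1)=3$]
{Kazhdan--Lusztig polynomials with $P_{\mathrm{id},w}(1)=3$ and irreducible singular locus: a short proof}
\date{}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $w$ be a permutation with $P_{\id,w}(1)=3$ whose Schubert variety has irreducible singular locus.
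Burrull, Li, and Zeng showed that $P_{\id,w}(q)$ equals $1+q+q^h$ when $w$ contains both $3412$ and $4231$, and $1+q^h+q^{h+1}$ otherwise, where $h$ is the least height of a $3412$ pattern in $w$ (or $1$ if there is none).
We give a shorter proof.
Elementary pattern arguments reduce all cases to one family of block permutations, for which the unknown exponent is found by counting transpositions.
\end{abstract}

\maketitle

\section{Introduction}

The Kazhdan--Lusztig polynomials $P_{u,w}(q)$ of $S_n$ measure the singularities of the Schubert variety $X_w$ \cite{KL79,KL80}.
The simplest singularities are those for which $P_{\id,w}(1)$ is small.
This number is $1$ exactly when $X_w$ is smooth \cite{Deo85}, that is, when $w$ avoids $3412$ and $4231$ \cite{LS90}.

The \emph{height} of an occurrence of $3412$ in $w$ is its first value minus its last value.
Write $h(w)$ for the least such height, and put $h(w)=1$ if there is no occurrence.
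Confirming a conjecture of Billey and Braden \cite{BBr03}, Woo \cite{Woo09} characterized the permutations with $P_{\id,w}(1)=2$ and showed that they have $P_{\id,w}(q)=1+q^{h(w)}$.

For the value $3$, Billey and Weed predicted that an irreducible singular locus forces three distinct exponents \cite[Conjecture~A.5(2)]{Woo09}.
Burrull, Li, and Zeng recently established this in the following precise form.

\begin{theorem}[{\cite[Theorem~1.1]{BLZ26}}]\label{thm:main}
Suppose that $w\in S_n$ has $P_{\id,w}(1)=3$ and that $X_w$ has irreducible singular locus.
With $h=h(w)$,
\[
P_{\id,w}(q)=
\begin{cases}
1+q^h+q^{h+1}&\text{if just one of $3412$, $4231$ occurs in $w$},\\
1+q+q^h&\text{if both occur},
\end{cases}
\]
and $h\geq2$ when both occur.
\end{theorem}

The proof in \cite{BLZ26} uses a different method for each combination of patterns.
It relies on Cortez's resolution \cite{Cor03} and Woo's analysis of its fibers, the decomposition theorem, three polynomials computed in $S_8$, Lascoux's formula \cite{Las95}, the classification of singular loci \cite{BW03}, and the Gaetz--Gao theorem on the lowest exponent \cite{GG24}.
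The proof below invokes none of these.
Its inputs are the general properties listed in Section~\ref{sub:KL} and the classical values in Theorem~\ref{thm:generic}.

\subsection*{Overview of the proof}
As in \cite{BLZ26}, there are three statements to prove.
\begin{enumerate}[label=\textnormal{(R\arabic*)},leftmargin=*]
\item\label{R1} When only $3412$ occurs, $P_{\id,w}(q)=1+q^h+q^{h+1}$.
\item\label{R2} When only $4231$ occurs, $P_{\id,w}(q)=1+q+q^2$.
\item\label{R3} When both occur, $h\geq2$ and $P_{\id,w}(q)=1+q+q^h$.
\end{enumerate}
We treat them by one method.
Irreducibility yields an occurrence of $3412$ or $4231$ whose bounding box lies inside that of every other occurrence (Lemma~\ref{lem:core}).
This forces the relevant part of $w$ to be a $3\times3$ array of decreasing blocks.
For such an array, the derivative at $q=1$ of the equation defining $P_{u,w}$ becomes an explicit formula (Proposition~\ref{prop:count}).
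Two of the three terms of $P_{\id,w}$ are already known, and the formula supplies the third.

Several ingredients are borrowed.
The differentiated equation underlies the Carrell--Peterson criterion \cite{Car94}.
We take it from Kobayashi \cite{Kob13}; it is applied to maximal singular elements in \cite{BLZZ26}.
Lemma~\ref{lem:trim} adapts Gasharov's induction for smooth permutations \cite{Gas98}.
Passing to the box of a $3412$ pattern of least height, as we do in Section~\ref{sec:mixed}, follows \cite{GG24,BLZ26}, and that choice of pattern comes from \cite{Cor03,Woo09}.

\section{Preliminaries}

\subsection{Patterns, Bruhat order, and symmetry}

We identify $w\in S_n$ with its set of \emph{points} $(i,w(i))$ in the Cartesian plane.
Two points form a \emph{rising pair} if one is northeast of the other.
A set of points with no rising pair is \emph{decreasing}.
The length $\ell(w)$ is $\binom n2$ minus the number of rising pairs.
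The highest, lowest, rightmost, and leftmost points of $w$ are its \emph{extreme points}, denoted $\pN,\pS,\pE,\pW$.

An \emph{embedding} of a pattern is a set of points of $w$ forming that pattern, always listed from left to right.
Its \emph{box} is the smallest closed rectangle containing it; all rectangles have sides parallel to the axes.
Embeddings of $3412$ and $4231$ are called \emph{singular}.

In Bruhat order, $u\leq w$ means that every southwest quadrant contains at least as many points of $u$ as of $w$.
This is equivalent to the same inequality for northeast quadrants, and to the opposite inequality for northwest or for southeast quadrants \cite[Theorem~2.1.5]{BB05}.

Arguments ``by symmetry'' refer to the reflections in the two diagonals and to the rotation by $180^\circ$.
These preserve Bruhat order, Kazhdan--Lusztig polynomials, and each of the patterns $3412$ and $4231$.
The rotation also preserves heights.

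\subsection{Kazhdan--Lusztig polynomials and restrictions}\label{sub:KL}

We write $\lec$ for coefficientwise comparison and use the following known facts.

\begin{enumerate}[label=\textnormal{(K\arabic*)},leftmargin=*]
\item\label{K1}
$P_{u,w}=0$ unless $u\leq w$.
If $u\leq v\leq w$, then $P_{u,w}(0)=1$ and $1\lec P_{v,w}\lec P_{u,w}$ \cite{KL79}, \cite[Corollary~4]{Ir88}.

\item\label{K2}
For a simple reflection $s$, we have $P_{u,w}=P_{us,w}$ if $ws<w$, and $P_{u,w}=P_{su,w}$ if $sw<w$ \cite[Proposition~5.1.8]{BB05}.

\item\label{K3}
$P_{\id,w}=1$ if and only if $w$ has no singular embedding.
The singular locus of $X_w$ is the union of the Schubert cells of those $u\leq w$ with $P_{u,w}\neq1$ \cite{Deo85,LS90}.
It is therefore irreducible exactly when there is a greatest such $u$.

\item\label{K4}
Let $u',w'$ be the patterns left after deleting some common points from $u,w$.
Then $P_{u,w}(1)\geq P_{u',w'}(1)$.
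If a single extreme point is deleted, then $P_{u,w}=P_{u',w'}$ \cite[Theorems~4 and~6]{BBr03}.

\item\label{K5}
For $u\leq w$,
\[
\bigl(\ell(w)-\ell(u)\bigr)P_{u,w}(1)-2P'_{u,w}(1)=\sum_{t}P_{ut,w}(1),
\]
where $t$ runs over the transpositions with $ut>u$ \cite[Lemma~8.1]{Kob13}.
\end{enumerate}

For a rectangle $K$, let $w_K$ be the pattern formed by the points of $w$ in $K$.
Call $u$ a \emph{$K$-rearrangement} of $w$ if every point of $w$ outside $K$ is a point of $u$.

\begin{lemma}\label{lem:restrict}
The map $u\mapsto u_K$ is an order isomorphism from the $K$-rearrangements of $w$ onto a symmetric group, and $P_{u,w}=P_{u_K,w_K}$.
If $u\leq v\leq w$ and $u$ is a $K$-rearrangement of $w$, then so is $v$.
\end{lemma}

\begin{proof}
As long as there are points outside $K$, one of them is extreme, so they can be deleted one at a time.
By \ref{K4} and \ref{K1}, each deletion preserves the polynomials and the order.
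If $u\leq v\leq w$, an extreme point shared by $u$ and $w$ also belongs to $v$, because $u(1)\leq v(1)\leq w(1)$ and symmetrically.
\end{proof}

\subsection{Tridiagonal permutations}

Two vertical and two horizontal lines that miss the lattice points cut the plane into three \emph{columns}, three \emph{rows}, and nine \emph{cells}, any of which may be empty.
The \emph{matrix} of a permutation records the number of its points in each cell.
Two permutations have the same matrix exactly when they differ by permuting positions within columns and values within rows.
Among the permutations with a given matrix, exactly one has all rows and columns decreasing.

\begin{definition}
A permutation $w$, cut in this way, is \emph{tridiagonal} if its rows and columns are decreasing and its matrix, drawn as in the plane, has the form
\begin{equation}\label{eq:matrix}
\begin{pmatrix}0&b&z\\ a&m&d\\ y&c&0\end{pmatrix}.
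\end{equation}
We speak of the $a$-cell, the $b$-cell, and so on.
For $0\leq i\leq\min(a,c)$ and $0\leq j\leq\min(b,d)$, let $w_{ij}$ be the tridiagonal permutation with matrix
\begin{equation}\label{eq:matrixij}
\begin{pmatrix}0&b-j&z+j\\ a-i&m+i+j&d-j\\ y+i&c-i&0\end{pmatrix}.
\end{equation}
Put $P_{ij}=P_{w_{ij},w}$, and put $P_{ij}=0$ if $i$ or $j$ is negative.
\end{definition}

By \ref{K2}, $P_{u,w}=P_{ij}$ for every $u$ with matrix \eqref{eq:matrixij}.
When $i$ and $j$ are largest, no occupied cell is strictly northwest of another, so \eqref{eq:matrixij} is the matrix of the identity.
Thus
\begin{equation}\label{eq:id}
P_{\id,w}=P_{\min(a,c),\,\min(b,d)}.
\end{equation}

If $a>i$, then $w$ and $w_{ij}$ have the same leftmost point, and deleting it lowers $a$ by one.
By \ref{K4} and symmetry, $P_{ij}$ does not depend on $a,b,c,d$.
For $i=0$ we may thus take $a=c=0$, and then delete the $y$-cell as well.
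If $mz=0$, what remains of $w$ is decreasing.
By \ref{K1}, \ref{K3}, and symmetry,
\begin{equation}\label{eq:smooth}
P_{0j}=1\ \text{ if }mz=0,
\qquad
P_{i0}=1\ \text{ if }my=0.
\end{equation}

Our starting values are those of cones of rank one matrices and of quadric cones.

\begin{theorem}[{\cite[Section~12]{BW03}, \cite{Man01}}]\label{thm:generic}
Let $w$ be tridiagonal.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item If $b,d,m,z\geq1$, then $P_{01}=1+q+\dots+q^{\min(m,z)}$.
\item If $a,b,c,d\geq1$ and $my=mz=0$, then $P_{11}=1+q^{m+1}$.
\end{enumerate}
\end{theorem}

The cited formulas give (i) for $a=c=y=0$, $b=d=1$, and (ii) for $a=b=c=d=1$.
These are the intervals of types I and II listed in \cite[Theorem~2.1]{Woo09}.
The deletions above extend them to the stated range.

The next formula does the computing in all three cases.

\begin{proposition}\label{prop:count}
For tridiagonal $w$ we have $\ell_{ij}P_{ij}(1)-2P'_{ij}(1)=\Sigma_{ij}$, where
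\begin{align*}
\ell_{ij}&=i(y+m+i)+j(z+m+j)+ij,\\
\Sigma_{ij}&=(m+i+j)\bigl((y+i)P_{i-1,j}(1)+(z+j)P_{i,j-1}(1)\bigr).
\end{align*}
\end{proposition}

\begin{proof}
We apply \ref{K5} to $u=w_{ij}$.
The number of rising pairs of $w$ is
\[
y(m+b+d+z)+a(b+z)+c(d+z)+mz.
\]
Replacing \eqref{eq:matrix} by \eqref{eq:matrixij} increases this by $\ell_{ij}$, so $\ell(w)-\ell(u)=\ell_{ij}$.

Each $ut>u$ arises by moving a rising pair of $u$ to the other two corners of its box.
If a point lands in the northwest or southeast cell, then $ut\not\leq w$.
The only other rising pairs join the central cell to the southwest or the northeast cell.
There are $(m+i+j)(y+i)$ pairs of the first kind.
For $i>0$ each produces the matrix of $w_{i-1,j}$.
For $i=0$ each leaves only $y-1$ points in the southwest cell, so $ut\not\leq w$.
Pairs of the second kind are symmetric.
\end{proof}

\begin{corollary}\label{cor:third}
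Suppose that $1+q^r\lec P_{ij}$ and $P_{ij}(1)\leq3$.
If $3\ell_{ij}-\Sigma_{ij}=2(r+s)$ with $2s<\ell_{ij}$, then $P_{ij}=1+q^r+q^s$.
\end{corollary}

\begin{proof}
Either $P_{ij}=1+q^r$ or $P_{ij}=1+q^r+q^k$ for some $k$.
Proposition~\ref{prop:count} gives $2s=\ell_{ij}$ in the first case and $s=k$ in the second.
\end{proof}

\subsection{Consequences of the hypotheses}

From now on $w$ satisfies the hypotheses of Theorem~\ref{thm:main}, and $v$ is the greatest element below $w$ with $P_{v,w}\neq1$.

\begin{lemma}\label{lem:trim}
In proving Theorem~\ref{thm:main}, we may assume that some singular embedding contains $\pN$ and $\pE$, and that some singular embedding contains $\pW$ and $\pS$.
\end{lemma}

\begin{proof}
Suppose that the points to the right of $\pN=(k,n)$ are decreasing, and let $w'$ be $w$ with $\pN$ deleted.
For $u=1\cdots(k-1)\,n\,k\cdots(n-1)$, facts \ref{K2} and \ref{K4} give $P_{\id,w}=P_{u,w}=P_{\id,w'}$.
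In particular $u\leq v$.
By Lemma~\ref{lem:restrict}, $v$ contains $\pN$ and $X_{w'}$ has irreducible singular locus.
No singular embedding contains $\pN$, since the top point of such an embedding is followed by a rising pair.
Symmetric statements hold for the other three extreme points.

Such a deletion also preserves heights.
Indeed, an extreme point with value strictly between the first and last values of a $3412$-embedding could replace its first or last point, and so would lie in a singular embedding.
We may therefore assume that none of the four deletions is available.

Then there is a rising pair $FF'$ to the right of $\pN$ and a rising pair $GG'$ above $\pE$.
If $F$ is above $\pE$, then $\pN FF'\pE$ is a $4231$-embedding.
If $G$ is to the right of $\pN$, so is $\pN GG'\pE$.
Otherwise $G\pN F\pE$ is a $3412$-embedding.
Rotation gives the claim for $\pW$ and $\pS$.
\end{proof}

We make this assumption for the rest of the paper.

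\begin{lemma}\label{lem:52341}
The permutation $w$ avoids $52341$.
\end{lemma}

\begin{proof}
Let $x=52341$ and $p=P_{\id,x}(1)$.
By \ref{K1} and \ref{K4}, it suffices to check the known fact that $p\geq4$.
Apply \ref{K5} to $\id\leq x$, noting that $\ell(x)=7$ and that all ten transpositions lie below $x$.
By \ref{K2}, $(1\,2)$ and $(4\,5)$ contribute $p$ each.
Each of $(1\,3),(2\,3),(3\,4),(3\,5)$ lies below $32154$ or $21543$, and both of these arise from $x$ by turning a $4231$ into a $2143$.
As $P_{2143,4231}=1+q$, these four contribute at least $2$ each.
Hence $2p+12\leq7p-2P'_{\id,x}(1)\leq7p-2(p-1)$, so $p\geq4$.
\end{proof}

\begin{lemma}\label{lem:core}
There is a singular embedding whose box $Q$ lies in the box of every singular embedding.
Moreover, $v$ is a $Q$-rearrangement of $w$.
\end{lemma}

\begin{proof}
Let $Q$ be the smallest rectangle containing the points of $w$ that are not points of $v$.
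Let $K$ be the box of any singular embedding, and let $u$ be the $K$-rearrangement of $w$ with $u_K=\id$.
Then $u\leq w$ and $P_{u,w}=P_{\id,w_K}\neq1$, so $u\leq v\leq w$.
By Lemma~\ref{lem:restrict}, $v$ is a $K$-rearrangement, which says that $Q\subseteq K$.
Since $P_{v_Q,w_Q}=P_{v,w}\neq1$, the rectangle $Q$ itself contains a singular embedding, and the box of this embedding must be $Q$.
\end{proof}

Fix such an embedding $A_0B_0C_0D_0$ and call it the \emph{core}.

\begin{lemma}\label{lem:coretype}\leavevmode
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item If the core is a $3412$-embedding, no point of $w$ is weakly northwest of all of $Q$.
\item If $w$ contains $4231$, then the core is a $4231$-embedding, and $w_Q$ is tridiagonal with $a=c=y=0$, $b=d=1$, and $m,z\geq1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Such a point $F$ would give a $4231$-embedding $FA_0B_0C_0$ whose box misses $D_0$.

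(ii) The first point of any $4231$-embedding is weakly northwest of all of $Q$, so the core is a $4231$-embedding by (i).
Let $F$ be the highest point of $w$ in the interior of $Q$.
Let $Y$ and $Z$ be the sets of interior points to its left and to its right.
A rising pair in $Z$ would form a $4231$ with $F$ and $D_0$, whose box misses $A_0$.
If some $G\in Y$ were above some $H\in Z$, then $A_0GFH$ would be a $4231$ whose box misses $D_0$.
A rising pair in $Y$ would form a $52341$ with $A_0$, $F$, and $D_0$.
So the interior points consist of the decreasing set $Y$ and, northeast of it, the decreasing set $\{F\}\cup Z$.
Finally $Y\neq\varnothing$, because $B_0C_0$ is a rising pair.
\end{proof}

We always cut the box of a $3412$-embedding $ABCD$ just left of $B$, just right of $C$, just below $D$, and just above $A$.
The points $A,B,C,D$ then lie in the cells marked $a,b,c,d$ in \eqref{eq:matrix}.

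\section{The 3412-only case}

Here $w$ avoids $4231$, so the core is a $3412$-embedding.

\begin{lemma}\label{lem:R1}
The permutation $w$ is tridiagonal with $a,b,c,d\geq1$, $my=mz=0$, and $h=m+1$.
\end{lemma}

\begin{proof}
First let $K$ be the box of any $3412$-embedding $ABCD$.
If a point $F$ lay in its northwest cell, then $AFCD$ and $FBCD$ would be $3412$-embeddings.
Both boxes would contain $Q$, so $F$ would be weakly above and weakly left of $Q$, against Lemma~\ref{lem:coretype}(i).
Thus the northwest cell is empty, and by symmetry so is the southeast cell.
The points in any one row or column of $K$ now lie in the box of one of the pairs $AC$, $AD$, $BC$, $BD$.
These four boxes contain no rising pair, because $w$ avoids $4231$.
Hence $w_K$ is tridiagonal, and the boxes of $AC$ and $BD$ show that $my=mz=0$.

Apply this to the embedding containing $\pN$ and $\pE$, in which they are the second and fourth points.
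Its box contains the rising pairs $A_0B_0$ and $C_0D_0$, while its left column and bottom row are decreasing.
So $B_0$ is not left of $\pN$, and $D_0$ is not below $\pE$.
Also $\pN\neq\pW$.
By symmetry, $C_0$ is not right of $\pS$, $A_0$ is not above $\pW$, and $\pS\neq\pE$.
It follows that $\pN$ is left of $\pS$ and that $\pW$ is above $\pE$.
Therefore $\pW\pN\pS\pE$ is a $3412$-embedding, and the first paragraph applies to all of $w$.

The two points of a rising pair of $w$ lie in different rows and different columns.
Every $3412$-embedding thus starts in the $a$-cell and ends in the $d$-cell.
Conversely, any four points taken from the $a$-, $b$-, $c$-, and $d$-cells, one from each, form a $3412$.
The middle row is decreasing, so the least height is $m+1$.
\end{proof}

\begin{proof}[Proof of \ref{R1}]
Theorem~\ref{thm:generic} gives $P_{11}=1+q^h\neq P_{\id,w}$.
By \eqref{eq:id}, and after a rotation if necessary, $\min(b,d)\geq2$.
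We have $P_{02}=1$ by \eqref{eq:smooth}.
Using $my=mz=0$, we find
\[
\ell_{12}=3m+y+2z+7,
\qquad
\Sigma_{12}=(m+3)(y+2z+5)=5m+3y+6z+15.
\]
Hence $3\ell_{12}-\Sigma_{12}=4m+6=2\bigl(h+(h+1)\bigr)$, and $2(h+1)<\ell_{12}$.
Corollary~\ref{cor:third} gives $P_{12}=1+q^h+q^{h+1}$.
By \ref{K1} and $P_{\id,w}(1)=3$, this is $P_{\id,w}$.
\end{proof}

\section{The 4231-only case}

Here $w$ avoids $3412$, so the core is a $4231$-embedding.

\begin{lemma}\label{lem:R2}
The permutation $w$ is tridiagonal with $a=c=y=0$ and $b,d,m,z\geq1$.
\end{lemma}

\begin{proof}
The set $U$ of points northwest of both $B_0$ and $C_0$ is decreasing, because $w$ avoids $3412$.
So is the set $V$ of points southeast of both.
Each of $\pN$ and $\pW$ is the first point of a $4231$-embedding, whose box contains $Q$.
Both therefore lie in $U$, which forces $\pN=\pW$.
Likewise $\pS=\pE$.

Suppose that a point $F$ is left of $Q$ and below $A_0$.
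If $F$ is below $B_0$, then $\pN FB_0C_0\pS$ is a $52341$-embedding.
If not, $\pN FA_0B_0$ is a $4231$-embedding whose box misses $C_0$.
Both are impossible, so every point left of $Q$ is also above $Q$.
By symmetry, every point outside $Q$ is northwest of $A_0$ or southeast of $D_0$.
These two groups of points lie in $U$ and $V$, so each is decreasing.
Thus $w$ is obtained from the permutation $w_Q$ of Lemma~\ref{lem:coretype}(ii) by enlarging $b$ and $d$.
\end{proof}

\begin{proof}[Proof of \ref{R2}]
It is enough to show that $1+q+q^2\lec P_{ij}$ for some $i,j$.
If $\min(m,z)\geq2$, this holds for $P_{01}$ by Theorem~\ref{thm:generic}.
Otherwise $P_{01}=1+q$, and \eqref{eq:id} forces $\min(b,d)\geq2$.
Then $\ell_{02}=2(m+z+2)>4$ and $\Sigma_{02}=2(m+2)(z+2)$, so
\[
3\ell_{02}-\Sigma_{02}=6-2(m-1)(z-1)=6.
\]
Corollary~\ref{cor:third} gives $P_{02}=1+q+q^2$.
\end{proof}

\section{The mixed case}\label{sec:mixed}

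Now both patterns occur, and the core is as in Lemma~\ref{lem:coretype}(ii).
Among the $3412$-embeddings of height $h$, choose $ABCD$ whose box $K$ is minimal under inclusion.

A point with value strictly between those of $D$ and $A$ must lie in the central cell of $K$, since otherwise it could replace $A$ or $D$ and lower the height.
This cell is decreasing, since a rising pair in it could replace $CD$ and lower the height.
No point of $K$ other than $B$ is above $A$ and left of $C$, since it could replace $B$ and shrink the box.
The rotated statement holds as well.
So the matrix of $w_K$ has the form \eqref{eq:matrix}, with
\[
a=b=c=d=1,\qquad m=h-1.
\]
The rising pair $B_0C_0$ lies in the interior of $K$, hence in the $y$-, $m$-, and $z$-cells, but not entirely in the $m$-cell.
After a rotation if necessary, we may assume that $C_0$ lies in the $z$-cell.

\begin{lemma}\label{lem:h2}
The height $h$ is at least $2$.
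\end{lemma}

\begin{proof}
Suppose that $m=0$.
The point $A_0$ is above $C_0$, so it is in the top row of $K$ and not in the left column.
Hence $B_0$ is not in the $y$-cell and must be in the $z$-cell.
Then $ABCB_0D$ is an embedding of $35142$.
Rearrange these five points into the pattern $13254$, and call the resulting permutation $u$.
Theorem~\ref{thm:generic}(ii) with $y=m=0$, $z=1$ gives $P_{13254,35142}=1+q$, so $u\leq v\leq w$ by \ref{K4}.

Let $\Omega$ be the open quadrant northeast of $B_0$.
None of the five points lies in $\Omega$, before or after the rearrangement.
So $u$ and $w$ have equally many points in $\Omega$, and therefore so does $v$.

On the other hand, $v$ agrees with $w$ outside $Q$.
Omitting the empty row and column, the matrix of $w_Q$ is
$\left(\begin{smallmatrix}1&z_0\\ m_0&1\end{smallmatrix}\right)$
for some $m_0,z_0$.
The point $B_0$ is in its $m_0$-cell, and $w$ has exactly $z_0$ points in $Q\cap\Omega$.
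Since $P_{v_Q,w_Q}\neq1$, the matrix of $v_Q$ differs from that of $w_Q$.
As $v_Q\leq w_Q$, it can only be
$\left(\begin{smallmatrix}0&z_0+1\\ m_0+1&0\end{smallmatrix}\right)$.
So $v$ has at least $z_0+1$ points in $Q\cap\Omega$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:R3}
The permutation $w_K$ is tridiagonal with $y=0$ and $m,z\geq1$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:h2}, the central cell contains a point $M$.
A point $F$ in the $y$-cell would give a $4231$-embedding $AFMC$ whose box misses $C_0$.
A rising pair $FG$ in the $z$-cell would give a $52341$-embedding $BMFGD$.
So the $y$-cell is empty and the $z$-cell is decreasing, and hence every row and column of $K$ is decreasing.
\end{proof}

\begin{proof}[Proof of \ref{R3}]
Let $P_{ij}$ refer to $w_K$.
Lemma~\ref{lem:restrict} and \ref{K1} give $P_{01}\lec P_{11}=P_{\id,w_K}\lec P_{\id,w}$.
By Theorem~\ref{thm:generic}, $P_{01}=1+q+\dots+q^k$ with $k=\min(m,z)$, so $k$ is $1$ or $2$.
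Also $P_{10}=1$ by \eqref{eq:smooth}.
Thus $\ell_{11}=2m+z+3$ and $\Sigma_{11}=(m+2)(z+k+2)$, and
\[
3\ell_{11}-\Sigma_{11}=(3-k)(m+2)-(m-1)(z-1).
\]
If $k=2$, then $P_{11}=1+q+q^2$, so the left side is $6$ by Proposition~\ref{prop:count}, while the right side is at most $3$.
Hence $k=1$, and the right side is $2(m+2)=2(1+h)$.
Since $2h<\ell_{11}$, Corollary~\ref{cor:third} gives $P_{11}=1+q+q^h$, and this must be $P_{\id,w}$.
\end{proof}

\begin{thebibliography}{BLZZ26}

\bibitem[BBr03]{BBr03}
S.~Billey and T.~Braden, \emph{Lower bounds for Kazhdan--Lusztig polynomials from patterns}, Transform. Groups \textbf{8} (2003), 321--332.

\bibitem[BW03]{BW03}
S.~Billey and G.~Warrington, \emph{Maximal singular loci of Schubert varieties in $SL(n)/B$}, Trans. Amer. Math. Soc. \textbf{355} (2003), 3915--3945.

\bibitem[BB05]{BB05}
A.~Bj\"orner and F.~Brenti, \emph{Combinatorics of Coxeter groups}, Grad. Texts in Math. 231, Springer, 2005.

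\bibitem[BLZ26]{BLZ26}
G.~Burrull, Z.~A. Li, and S.~Zeng, \emph{Kazhdan--Lusztig polynomials for permutations with $P_{\id,w}(1)=3$ and irreducible singular locus}, arXiv:2610.32832.

\bibitem[BLZZ26]{BLZZ26}
G.~Burrull, Z.~A. Li, S.~Zeng, and X.~Zhang, \emph{On the asymmetry polynomial of Schubert varieties}, arXiv:2611.24751.

\bibitem[Car94]{Car94}
J.~Carrell, \emph{The Bruhat graph of a Coxeter group, a conjecture of Deodhar, and rational smoothness of Schubert varieties}, Proc. Sympos. Pure Math. \textbf{56} (1994), 53--61.

\bibitem[Cor03]{Cor03}
A.~Cortez, \emph{Singularit\'es g\'en\'eriques et quasi-r\'esolutions des vari\'et\'es de Schubert pour le groupe lin\'eaire}, Adv. Math. \textbf{178} (2003), 396--445.

\bibitem[Deo85]{Deo85}
V.~Deodhar, \emph{Local Poincar\'e duality and nonsingularity of Schubert varieties}, Comm. Algebra \textbf{13} (1985), 1379--1388.

\bibitem[GG24]{GG24}
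C.~Gaetz and Y.~Gao, \emph{On the minimal power of $q$ in a Kazhdan--Lusztig polynomial}, arXiv:2303.13695.

\bibitem[Gas98]{Gas98}
V.~Gasharov, \emph{Factoring the Poincar\'e polynomials for the Bruhat order on $S_n$}, J. Combin. Theory Ser. A \textbf{83} (1998), 159--164.

\bibitem[Ir88]{Ir88}
R.~Irving, \emph{The socle filtration of a Verma module}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{21} (1988), 47--65.

\bibitem[KL79]{KL79}
D.~Kazhdan and G.~Lusztig, \emph{Representations of Coxeter groups and Hecke algebras}, Invent. Math. \textbf{53} (1979), 165--184.

\bibitem[KL80]{KL80}
D.~Kazhdan and G.~Lusztig, \emph{Schubert varieties and Poincar\'e duality}, Proc. Sympos. Pure Math. \textbf{36} (1980), 185--203.

\bibitem[Kob13]{Kob13}
M.~Kobayashi, \emph{Inequalities on Bruhat graphs, $R$- and Kazhdan--Lusztig polynomials}, J. Combin. Theory Ser. A \textbf{120} (2013), 470--482.

\bibitem[LS90]{LS90}
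V.~Lakshmibai and B.~Sandhya, \emph{Criterion for smoothness of Schubert varieties in $Sl(n)/B$}, Proc. Indian Acad. Sci. Math. Sci. \textbf{100} (1990), 45--52.

\bibitem[Las95]{Las95}
A.~Lascoux, \emph{Polyn\^omes de Kazhdan--Lusztig pour les vari\'et\'es de Schubert vexillaires}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{321} (1995), 667--670.

\bibitem[Man01]{Man01}
L.~Manivel, \emph{Generic singularities of Schubert varieties}, arXiv:math/0105239.

\bibitem[Woo09]{Woo09}
A.~Woo, \emph{Permutations with Kazhdan--Lusztig polynomial $P_{id,w}(q)=1+q^h$}, with an appendix by S.~Billey and J.~Weed, Electron. J. Combin. \textbf{16} (2009), no.~2, R10.

\end{thebibliography}

\end{document}
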